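\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Singular or degenerate coefficients in rough domains]{The Dirichlet problem in rough domains for parabolic and elliptic equations with singular or degenerate coefficients}
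\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted mixed-norm Sobolev estimates and unique solvability for divergence form equations with coefficients $\dist(x,\partial\Omega)^\alpha a_{ij}$, for every $\alpha\in(-\infty,1)$. Dong and Phan obtained such a theorem in the half space, for matrices with small oscillation in time and in the tangential variables. Our theorem covers all convex domains and all domains that are sufficiently flat from the outside, and it admits coefficients merely measurable in time. In the half space, only the last row and column of the matrix need to have small oscillation on cylinders that reach the boundary. We also show that solvability in the whole scale of spaces is equivalent to interior gradient estimates together with boundary decay of every order less than $1-\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

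Operators whose ellipticity vanishes or blows up like a power of the distance to the boundary occur in the extension problem for the fractional Laplacian \cite{CS} and in many diffusion models. The classical regularity theory \cite{FKS} treats weights in the Muckenhoupt class $A_2$ and gives H\"older continuity. Gradient estimates are more delicate, since they depend on the exact rate at which solutions vanish on the boundary.

Let $\Omega\subsetneq\bR^d$ be a nonempty open set, $\rho(x)=\dist(x,\partial\Omega)$, and $\Omega_T=(-\infty,T)\times\Omega$ for $T\in(-\infty,\infty]$. Fix $\alpha\in(-\infty,1)$. Let $a=(a_{ij})$ be a real measurable matrix on $\Omega_\infty$, not necessarily symmetric, such that for some $\kappa\in(0,1)$
\begin{equation}\label{ell}
\kappa|\xi|^2\le a(t,x)\xi\cdot\xi,\qquad |a(t,x)\xi|\le\kappa^{-1}|\xi|\qquad(\xi\in\bR^d).
\end{equation}
For $\lambda\ge0$ put
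\[
\cL_\lambda u=\rho^\alpha(u_t+\lambda u)-D_i(\rho^\alpha a_{ij}D_ju),\qquad \Lambda=\sqrt\lambda+\rho^{-1}.
\]
We study the problem
\begin{equation}\label{eq}
\cL_\lambda u=-D_i(\rho^\alpha F_i)+\rho^\alpha\Lambda f\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }(-\infty,T)\times\partial\Omega.
\end{equation}

Dong and Phan \cite{DP} discovered that the right quantity to estimate is $\rho^\alpha Du$, and that the right underlying measure is $d\mu_1=\rho^{-\alpha}\,dx\,dt$. For $\Omega=\bR^d_+$, and with $\sqrt\lambda$ in place of $\Lambda$, they proved unique solvability and the estimate
\begin{equation}\label{intro}
\big\|\rho^\alpha(|Du|+\Lambda|u|)\big\|_{L_{q,p}(\Omega_T,\omega\,d\mu_1)}\le N\big\|\rho^\alpha(|F|+|f|)\big\|_{L_{q,p}(\Omega_T,\omega\,d\mu_1)}
\end{equation}
for $p,q\in(1,\infty)$ and Muckenhoupt weights $\omega$; see \cite[Theorems 2.2 and 2.5]{DP}. They assume that on every small cylinder, each entry $a_{ij}$ is close in the mean to a function of $x_d$. Their proof differentiates a model equation in $t$ and $x'$, so it needs a flat boundary and model coefficients independent of $(t,x')$.

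Our main result, Theorem \ref{main}, contains those two theorems and removes both restrictions. Its hypothesis at the boundary says roughly that $aD\rho$ and $a^TD\rho$ are close in the mean to vector fields with nonpositive divergence. In particular, we obtain \eqref{intro} and unique solvability for every $\alpha<1$ in the following situations (Corollary \ref{cor}).
\begin{itemize}
\item Near each boundary point and at each small scale, $\Omega$ is almost contained in a half space. The coefficients are measurable in $t$ and have small mean oscillation in $x$. This covers arbitrary convex domains, Reifenberg flat domains, and domains with outward cusps, bounded or not.
\item $\Omega$ is the half space or is Reifenberg flat. On cylinders centered at the boundary, only the normal row and column of $a$ are restricted. They may be measurable both in time and in the normal variable, except for their common entry, which may be measurable in either one. The remaining entries need small partial oscillation only at scales below $\ep_0\rho(x)$, where $\ep_0>0$ is \emph{arbitrary}.
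\end{itemize}
For example, in $\bR^2_+$ the matrix $a=\operatorname{diag}(2+x_1/|x|,1)$ is admissible for all $p$, $q$, and $\omega$, although its oscillation in $x_1$ near the origin is the same at every scale.

We also determine exactly when the theory holds. Under a mild condition on $\Omega$, satisfied by all bounded Lipschitz domains, and with no condition on $a$ besides \eqref{ell}, problem \eqref{eq} is well posed in all of the above spaces if and only if the operator and its adjoint have interior $W^1_p$ estimates and boundary decay of every order less than $1-\alpha$ (Theorem \ref{char}). For a planar sector and $a=I$, this happens precisely when the sector is convex.

We now discuss the closest earlier work besides \cite{DP}. When $\alpha=0$, power weights in the half space were treated by Krylov \cite{Kr99} and, for coefficients measurable in $(t,x_d)$, by Dong and Kim \cite{DK15}. Still for $\alpha=0$, see \cite{DK18} for $A_p$ weights in Reifenberg flat domains and \cite{JLW} for quasiconvex domains. Seo \cite{Seo1,Seo2} combined superharmonic functions with Hardy's inequality to treat the Poisson and heat equations, also with time-measurable coefficients, in convex and exterior Reifenberg domains among others. Our use of barriers is related to his. For degenerate elliptic equations in Reifenberg flat domains, \cite{CMP} requires an $A_2$ weight and a small weighted mean oscillation of the coefficients. The papers \cite{DP2,DPS} allow $\rho^\alpha$ with any $\alpha>-1$, but they concern the conormal problem. In the half space, the operators $\partial_t-x_d^\gamma\Delta$, which scale differently, are studied with rough coefficients in \cite{DPT} for $\gamma<2$ and in \cite{DR} for $\gamma=2$. The paper \cite{DR} admits measurability in $(t,x_d)$, but the whole matrix must have small oscillation on balls that nearly reach the boundary. Other types of degeneracy are considered in the recent papers \cite{KR,KSYYY}. As far as we know, Corollary \ref{cor} is new for $\alpha\ne0$ already for $a=I$ in a convex domain, and for $a=a(t)$ in the half space. We point out one limitation: our proof uses truncation, so unlike that of \cite{DP} it does not apply to systems.

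The proof uses neither a flattening of the boundary nor a model problem at the boundary. The key step, Proposition \ref{comp}, is a De Giorgi iteration whose levels are multiples of an approximate supersolution $H\approx(\rho+\tau)^{1-\alpha}$. Hardy's inequality controls the $\mu_1$-measure of the level sets uniformly in $\tau$, even when $\rho^\alpha$ is not integrable. The argument is reminiscent of the proof of the boundary Harnack principle in \cite{DS}. The resulting decay and the interior estimates of Dong and Kim \cite{DK11a,DK11b} give a reverse H\"older inequality. That such inequalities govern $W^1_p$ estimates is a principle due to Shen \cite{Shen}. We pass to weighted estimates by the stopping time argument of Lerner \cite{Le}, which was applied to elliptic equations in \cite{SWW}.

Section \ref{s2} contains the notation and the statements. Section \ref{s3} treats the function spaces and $L_2$-solutions. Homogeneous equations are studied in Section \ref{s4}, and the main results are proved in Section \ref{s5}. Two remarks are verified in Appendix \ref{app}.

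\section{Notation and main results}\label{s2}

\subsection{Notation}
For $z_0=(t_0,x_0)\in\bR^{d+1}$ and $r>0$, let
\begin{gather*}
Q_r(z_0)=(t_0-r^2,t_0+r^2)\times B_r(x_0),\\
Q_r^+(z_0)=Q_r(z_0)\cap\Omega_\infty,\qquad B_r^+(x_0)=B_r(x_0)\cap\Omega.
\end{gather*}
The center is omitted when it is clear. We write $\alpha_\pm=\max\{\pm\alpha,0\}$, $p'=p/(p-1)$, and $\fint$ for averages. The function $\rho$ is defined on all of $\bR^d$. We set $d\mu=\rho^\alpha dx$ on $\Omega$ and $d\mu_1=\rho^{-\alpha}dx$ on $\bR^d$, and use the same symbols for their products with $dt$.

\begin{assumption}[$\beta,K_0,R_0$]\label{A1}
We have $\beta\in(\alpha_+,1)$, and for all $x_0\in\partial\Omega$ and $r\in(0,R_0]$,
\[
|B_r(x_0)\setminus\Omega|\ge K_0^{-1}r^d,\qquad \int_{B_r(x_0)}\rho^{-\beta}\,dx\le K_0r^{d-\beta}.
\]
\end{assumption}
In particular $|\partial\Omega|=0$. Bounded Lipschitz domains and Lipschitz epigraphs satisfy this assumption for every such $\beta$.

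Let $p,q\in(1,\infty)$ and $\omega(t,x)=\omega_0(t)\omega_1(x)$. We write $[\omega]_{q,p}\le K$ if $[\omega_0]_{A_q(\bR)}\le K$ and
\[
\Big(\fint_C\omega_1\,d\mu_1\Big)\Big(\fint_C\omega_1^{1-p'}d\mu_1\Big)^{p-1}\le K
\]
for all cubes $C\subset\bR^d$ with sides parallel to the axes and of length at most $R_0$. The space $Y=L_{q,p}(\bR^{d+1},\omega\,d\mu_1)$ has the norm
\[
\|g\|_Y=\Big(\int_\bR\Big(\int_{\bR^d}|g|^p\omega_1\,d\mu_1\Big)^{q/p}\omega_0\,dt\Big)^{1/q},
\]
and $X=L_{q,p}(\Omega_T,\omega\rho^{\alpha p}d\mu_1)$ has the norm $\|u\|_X=\|\rho^\alpha u\chi_{\Omega_T}\|_Y$. Replacing $(q,p,\omega_0,\omega_1)$ by $(q',p',\omega_0^{1-q'},\omega_1^{1-p'})$ gives the spaces $Y'$ and $X'$. They are dual to $Y$ and $X$ with respect to $d\mu_1$ and $d\mu$, respectively.

A \emph{solution of \eqref{eq} in $X$} is a function with $u,u/\rho,Du\in X$ such that
\[
\int_{\Omega_T}\big(-u\varphi_t+\lambda u\varphi+(aDu-F)\cdot D\varphi\big)\,d\mu=\int_{\Omega_T}\Lambda f\varphi\,d\mu
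\]
for all $\varphi\in C_0^\infty(\Omega_T)$. The condition $u/\rho\in X$ expresses the boundary condition; see Lemma \ref{hardy}. A \emph{null solution in $Q_r(z_0)$} is a function with $u,u/\rho,Du\in L_2(Q_r^+(z_0),d\mu)$ that satisfies $\cL_\lambda u=0$ weakly in $Q_r^+(z_0)$ for some $\lambda\ge0$. Constants in estimates for null solutions never depend on $\lambda$. Reversing time turns the adjoint of $\cL_\lambda$ into an operator of the same form with the matrix $a^*(t,x)=a^T(-t,x)$.

We say that $a$ has \emph{partial oscillation at most $\delta$} on a family $\cF$ of cylinders if for each $Q\in\cF$ there is a matrix $\bar a_Q$ satisfying \eqref{ell} with $\fint_Q|a-\bar a_Q|\,dz\le\delta$, and one of the following holds for the whole family:
\begin{enumerate}
\item there is a unit vector $e$ such that each $\bar a_Q$ depends only on $(t,x\cdot e)$, and $\bar a_Qe\cdot e$ depends only on $x\cdot e$;
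\item the same holds, except that $\bar a_Qe\cdot e$ depends only on $t$;
\item each $\bar a_Q$ depends only on $x\cdot e_Q$ for some unit vector $e_Q$.
\end{enumerate}
Our first assumption on the coefficients is purely interior.

\begin{assumption}[$\delta_0,\ep_0,R_0$]\label{A2}
For each $z_0\in\Omega_\infty$, the matrix $a$ has partial oscillation at most $\delta_0$ on the family of cylinders contained in $Q_{r_0}(z_0)$, where $r_0=\ep_0\min\{\rho(x_0),R_0\}$.
\end{assumption}

The second one couples the coefficients with the domain. Divergences are taken in $x$, in the sense of distributions.

\begin{assumption}[$\delta_0,R_0$]\label{A3}
For each $z_0\in\bR\times\partial\Omega$ and $r\in(0,R_0]$ there are a $1$-Lipschitz function $\phi=\phi(x)$, a Borel function $c:\bR\to[\kappa,\kappa^{-1}]$, and vector fields $V,V^*$ on $Q_r^+(z_0)$ bounded by $\kappa^{-2}$, such that
\[
|\phi-\rho|\le\delta_0r,\qquad\Div V\le0,\qquad\Div V^*\le0\qquad\text{in }Q_r^+(z_0),
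\]
and
\[
\int_{Q_r^+(z_0)}\big(|c(\phi)aD\phi-V|+|c(\phi)a^TD\phi-V^*|\big)\,dz\le\delta_0r^{d+2}.
\]
\end{assumption}

All three assumptions are preserved when $R_0$ is decreased and when $a$ is replaced by $a^*$. The whole setting is invariant under parabolic dilation by a factor $r$, which replaces $\lambda$ by $r^2\lambda$ and $R_0$ by $R_0/r$.

\subsection{Main theorems}

\begin{theorem}\label{main}
Let $\alpha\in(-\infty,1)$, $p,q,K\in(1,\infty)$, $R_0\in(0,\infty)$, and $\ep_0\in(0,1/2]$. Suppose that \eqref{ell} and Assumption \ref{A1} hold. There exist
\[
\delta_0=\delta_0(d,\kappa,\alpha,\beta,K_0,p,q,K)\in(0,1),
\]
independent of $\ep_0$, and $\lambda_0,N\ge1$, depending only on the same parameters and $\ep_0$, with the following property. Let Assumptions \ref{A2} and \ref{A3} hold, and let $[\omega]_{q,p}\le K$, $T\in(-\infty,\infty]$, and $\lambda\ge\lambda_0R_0^{-2}$. Then for all $F\in X^d$ and $f\in X$, problem \eqref{eq} has a unique solution $u$ in $X$, and
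\begin{equation}\label{est}
\|Du\|_X+\sqrt\lambda\|u\|_X+\|u/\rho\|_X\le N\big(\|F\|_X+\|f\|_X\big).
\end{equation}
\end{theorem}

The next statement gives explicit classes of domains and coefficients.

\begin{corollary}\label{cor}
There is $\delta_0=\delta_0(d,\kappa,\alpha,p,q,K)>0$ such that the conclusion of Theorem \ref{main} holds under \eqref{ell} and either of the following hypotheses. The constants $\lambda_0,N$ depend only on $d,\kappa,\alpha,p,q,K$ and, in case \textup{(ii)}, on $\ep_0$.

\noindent\textup{\bf(i)} For all $x_0\in\partial\Omega$ and $r\in(0,R_0]$ there is a unit vector $e$ with
\begin{equation}\label{ext}
B_r^+(x_0)\subset\{x:(x-x_0)\cdot e>-\delta_0r\}.
\end{equation}
Moreover, for all $z_0\in\bR\times\overline\Omega$ and $r\in(0,R_0]$ there is $\bar a(t)$ satisfying \eqref{ell} with $\int_{Q_r^+(z_0)}|a-\bar a|\,dz\le\delta_0r^{d+2}$.

\noindent\textup{\bf(ii)} Assumption \ref{A2} holds. Moreover, for all $z_0\in\bR\times\partial\Omega$ and $r\in(0,R_0]$ there is a unit vector $e$ such that, with $y=(x-x_0)\cdot e$,
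\begin{gather*}
B_r(x_0)\cap\{y>\delta_0r\}\subset B_r^+(x_0)\subset\{y>-\delta_0r\},\\
\int_{Q_r^+(z_0)}\big(|(a-\bar a)e|+|(a-\bar a)^Te|\big)\,dz\le\delta_0r^{d+2}
\end{gather*}
for some $\bar a(t,y)$ satisfying \eqref{ell} for which $\bar ae\cdot e$ depends only on $t$ or only on $y$.
\end{corollary}

Every convex domain satisfies \eqref{ext} for all $\delta_0$ and $R_0$. If in addition $a=a(t)$, then every $\lambda>0$ is allowed for weights that satisfy the $A_p$ condition on all cubes.

\begin{remark}\label{rDP}
The case $\Omega=\bR^d_+$ of Corollary \ref{cor} (ii) contains \cite[Theorems 2.2 and 2.5]{DP}; see Appendix \ref{app}. It also applies, for all $p,q,K$, to any block diagonal matrix $a=\operatorname{diag}(A(t,x),1)$ satisfying \eqref{ell} for which $x_d|DA|$ is bounded, however large the bound. Indeed, Assumption \ref{A2} then holds for small $\ep_0$, and at the boundary one can take $\bar a=I$.
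\end{remark}

\begin{remark}
By Lemma \ref{meas}, the weight $\omega_1=\rho^{\gamma-\alpha(p-1)}$ is admissible when $p\alpha-\beta\le\gamma\le\beta(p-1)$. In Corollary \ref{cor}, any $\beta<1$ is available once $\delta_0$ is small, by Lemma \ref{geom}. So the corollary applies to $X=L_{q,p}(\Omega_T,\rho^\gamma dz)$ for all $\gamma\in(p\alpha-1,p-1)$. This is the full range found in \cite{DP} for the half space.
\end{remark}

To state the characterization, we introduce two properties of the matrix $a$. Here $m\in(2,\infty)$ and $\ep\in(0,1-\alpha)$.

\smallskip
\noindent$(\mathrm I_m)$ There is $K_1$ such that for all $z_0\in\Omega_\infty$, $r\le\min\{\rho(x_0)/2,R_0\}$, and null solutions $u$ in $Q_r(z_0)$,
\[
\Big(\fint_{Q_{r/4}(z_0)}|Du|^m\,dz\Big)^{1/m}\le K_1\fint_{Q_r(z_0)}(|Du|+\Lambda|u|)\,dz.
\]
\noindent$(\mathrm D_\ep)$ There is $K_1$ such that for all $z_0\in\bR\times\partial\Omega$, $r\le R_0$, and null solutions $u$ in $Q_r(z_0)$,
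\[
|u|\le K_1(\rho/r)^{1-\alpha-\ep}\,r^{-d-2}\int_{Q_r^+(z_0)}|u|\,dz\qquad\text{in }Q_{r/4}^+(z_0).
\]

\begin{theorem}\label{char}
Under \eqref{ell} and Assumption \ref{A1}, the following are equivalent.

\noindent\textup{\bf(a)} For all $p,q,K\in(1,\infty)$ there are $\lambda_0,N\ge1$ for which the conclusion of Theorem \ref{main} holds.

\noindent\textup{\bf(b)} For every $p\in(1,\infty)$ there are $\lambda_0,N\ge1$ with the following property. If $X=L_p(\Omega_\infty,\rho^{\alpha p}d\mu_1)$, $\lambda\ge\lambda_0R_0^{-2}$, and $F,f\in X\cap L_2(\Omega_\infty,d\mu)$, then the solution of \eqref{eq} in $L_2(\Omega_\infty,d\mu)$ satisfies \eqref{est}.

\noindent\textup{\bf(c)} Both $a$ and $a^*$ satisfy $(\mathrm I_m)$ for all $m\in(2,\infty)$ and $(\mathrm D_\ep)$ for all $\ep\in(0,1-\alpha)$.
\end{theorem}

\begin{remark}\label{rsector}
Let $a=I$ and let $\Omega\subset\bR^2$ be a sector of opening $\Theta\in(0,2\pi)$. For every $\alpha<1$, the conditions of Theorem \ref{char} hold if and only if $\Theta\le\pi$; see Appendix \ref{app}. In particular, Assumption \ref{A3} cannot be dropped from Theorem \ref{main}.
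\end{remark}

Finally, we state the elliptic version.

\begin{theorem}\label{elliptic}
Let $a$ be independent of $t$, and let the hypotheses of Theorem \ref{main} or Corollary \ref{cor} hold with $q=p$ and $\omega_0=1$. Put $X_0=L_p(\Omega,\omega_1\rho^{\alpha p}d\mu_1)$. For $\lambda\ge2\lambda_0R_0^{-2}$ and $F,f\in X_0$, the equation
\[
\lambda\rho^\alpha u-D_i\big(\rho^\alpha(a_{ij}D_ju-F_i)\big)=\rho^\alpha\Lambda f\quad\text{in }\Omega
\]
has a unique weak solution with $u,u/\rho,Du\in X_0$. It satisfies \eqref{est} with $X_0$ and $2N$ in place of $X$ and $N$.
\end{theorem}

\section{Sobolev spaces and \texorpdfstring{$L_2$}{L2}-solutions}\label{s3}

From now on \eqref{ell} and Assumption \ref{A1} are in force, except in Section \ref{s53}, where the latter is verified. Constants $N$ may always depend on $d,\kappa,\alpha,\beta,K_0$.

\begin{lemma}\label{meas}
For $\gamma\le\beta$, $x\in\bR^d$, and $r\le dR_0$, the integral $\int_{B_r(x)}\rho^{-\gamma}dy$ is comparable to $r^d(r+\rho(x))^{-\gamma}$, with constants depending also on $\gamma$. In particular, $\mu_1$ is doubling at these scales.
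\end{lemma}

\begin{proof}
By a finite covering we may assume $r\le R_0/3$. The case $\rho(x)\ge2r$ is clear. Otherwise $B_r(x)\subset B_{3r}(x_0)$ for some $x_0\in\partial\Omega$. Hence $\rho\le3r$ in $B_r(x)$ and $\fint_{B_r(x)}(r/\rho)^\beta dy\le N$, which gives the upper bound. By Chebyshev's inequality, $r/N\le\rho\le3r$ on half of $B_r(x)$, which gives the lower bound.
\end{proof}

A \emph{box of size $r$} is a set $P=(t-r^2,t+r^2)\times(x+(-r,r)^d)$. For $s\ge1$ put
\[
\langle g\rangle_{s,P}=\Big(\fint_P|g|^s\,d\mu_1\Big)^{1/s},\qquad\cM_sg(z)=\sup_{P\ni z}\,\langle g\rangle_{s,P},
\]
where the supremum is over boxes of size at most $R_0/6$. Let $M$ be the maximal operator in $x$ with respect to $\mu_1$, over cubes of side at most $R_0/3$. By Lemma \ref{meas} and the Vitali covering lemma, $\cM_1$ is of weak type $(1,1)$ with respect to $\mu_1$. Thus $\cM_s$ is bounded on $L_p(d\mu_1)$ for $p>s$.

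\begin{lemma}\label{max}
Let $[\omega]_{q,p}\le K$. Then $M$ is bounded on $L_p(\omega_1d\mu_1)$, and there is $s\in(1,2)$ such that $\cM_s$ is bounded on $Y$ and $Y'$. The number $s$ and the bounds depend only on $d,\alpha,\beta,K_0,p,q,K$.
\end{lemma}

\begin{proof}
Each cube $C$ of side $R_0$, with the maximum metric and the measure $\mu_1$, is a space of homogeneous type on which $\omega_1$ is an $A_p$ weight, with uniform constants. By the openness of the $A_p$ condition and Muckenhoupt's theorem \cite[Chapter I]{ST}, the maximal operator of $C$ is bounded on $L_{p/s}(C,\omega_1d\mu_1)$ for all $s\ge1$ close to $1$. It dominates $M$ on the concentric cube of side $R_0/3$. Summing over a tiling by the smaller cubes, we see that $M$ is bounded on $L_{p/s}(\omega_1d\mu_1)$. We may also assume that $\omega_0\in A_{q/s}(\bR)$.

The operator $\cM_1$ is dominated by $M$ followed by the maximal operator in $t$. Hence it is bounded on $L_{p/s}(w(t)\omega_1d\mu_1)$ for every $w\in A_{p/s}(\bR)$, with a bound controlled by $[w]_{A_{p/s}}$. Apply the extrapolation theorem of Rubio de Francia \cite{CUMP} to the $L_{p/s}(\omega_1d\mu_1)$-norms of $\cM_1g(t,\cdot)$ and $g(t,\cdot)$. It shows that $\cM_1$ is bounded on $L_{q/s,p/s}(\omega\,d\mu_1)$, that is, $\cM_s$ is bounded on $Y$. The same argument applies to $Y'$.
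\end{proof}

The next lemma rests on a pointwise Hardy inequality in the spirit of \cite{Ha}.

\begin{lemma}[Hardy's inequality]\label{hardy}
Let $[\omega]_{q,p}\le K$, and let $\|\cdot\|$ be the norm of $L_p(\Omega,\omega_1\rho^{\alpha p}d\mu_1)$. The closure $\sW$ of $C_0^\infty(\Omega)$ in the norm $\|v\|+\|Dv\|$ consists of all $v$ with $\|v\|+\|v/\rho\|+\|Dv\|<\infty$. For $v\in\sW$,
\[
\|v/\rho\|\le N\|Dv\|+12R_0^{-1}\|v\|,\qquad N=N(p,K).
\]
\end{lemma}

\begin{proof}
Let $v\in C_0^\infty(\Omega)$ and $x\in\Omega$ with $\rho(x)\le R_0/12$. Then $v$ vanishes on a fixed fraction of $B=B_{2\rho(x)}(x)$. By \cite[Lemma 7.16]{GT},
\[
|v(x)|\le N\int_B\frac{|Dv(y)|}{|x-y|^{d-1}}\,dy\le N\rho(x)\sup_{r\le2\rho(x)}r^{-d}\int_{B_r(x)}\rho^\alpha|Dv|\,d\mu_1.
\]
Lemma \ref{meas} now gives $\rho^{\alpha-1}|v|\le NM(\rho^\alpha|Dv|)$ at $x$. The inequality follows from Lemma \ref{max}, and it extends to $\sW$ by density.

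Conversely, suppose the three norms are finite. Take a smooth $\psi:\bR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and $\xi\in C_0^\infty(\bR^d;[0,1])$ equal to $1$ near the origin. The functions $\zeta_k=\psi(k\rho)\xi(x/k)$ on $\Omega$ are Lipschitz and compactly supported, and
\begin{equation}\label{cut}
|D\zeta_k|\le N(1+\rho^{-1}),\qquad\zeta_k\to1,\quad D\zeta_k\to0\quad\text{pointwise}.
\end{equation}
Thus $\zeta_kv\to v$ by dominated convergence. Mollifications of functions compactly supported in $\Omega$ are dominated by a multiple of $M$, so they converge as well.
\end{proof}

\begin{lemma}\label{L2}
Let $T=\infty$, $\lambda\ge R_0^{-2}$, and $X=L_2(\Omega_\infty,d\mu)$. For $F,f\in X$, problem \eqref{eq} has a unique solution in $X$, and \eqref{est} holds. If the data vanish for $t<t_0$, so does the solution.
\end{lemma}

\begin{proof}
Take $p=2$ and $\omega_1=1$ in Lemma \ref{hardy}. It gives $\|\Lambda v\|^2\le N(\|Dv\|^2+\lambda\|v\|^2)$ on $\sW$. Hence the form $\int(aDv\cdot D\varphi+\lambda v\varphi)\,d\mu$ is bounded and coercive for the norm $\|Dv\|+\|\Lambda v\|$, uniformly in $\lambda$. The right-hand side of \eqref{eq} belongs to $L_2(\bR;\sW')$. All assertions follow from J.-L. Lions' theorem for the triple $\sW\subset L_2(\Omega,d\mu)\subset\sW'$ and the energy identity.
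\end{proof}

For $g\in L_2(\bR^{d+1},d\mu_1)^{d+1}$, let $u$ be the solution with data $(F,f)=\rho^{-\alpha}g|_{\Omega_\infty}$, and set
\[
\cT_\lambda g=\rho^\alpha(Du,\Lambda u)\chi_{\Omega_\infty}.
\]
The operators $\cT_\lambda$, $\lambda\ge R_0^{-2}$, are uniformly bounded on $L_2(d\mu_1)$. Test the equation and the adjoint equation with each other's solutions, and use $d\mu=\rho^{2\alpha}d\mu_1$. This shows that, up to time reversal, $\cT_\lambda^*$ is the corresponding operator for $a^*$.

We say that we are in the \emph{normalized setting} if $0\in\partial\Omega$ and $R_0\ge1$. Then $\rho\le1$ in $B_1$. For $w$ on $Q_1^+$ vanishing outside a compact subset of $Q_1$, put
\[
E(w)=\esssup_t\int_\Omega w^2\rho^\alpha\,dx+\int_{Q_1^+}\big(|Dw|^2+\rho^{-2}w^2\big)\,d\mu.
\]

\begin{lemma}[Weighted parabolic embedding]\label{emb}
There is $\ell=\ell(d,\alpha)>1$ such that, in the normalized setting,
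\[
\int_{Q_1^+}\big(|w|^{2\ell}+|\rho^\alpha w|^{2\ell}\big)\,d\mu_1\le NE(w)^\ell.
\]
\end{lemma}

\begin{proof}
Let $v=\rho^{\alpha/2}w$. Then $v(t,\cdot)\in\mathring W^1_2(B_1^+)$ for a.e.\ $t$, and the unweighted parabolic embedding gives $\|v\|_{L_{2+4/d}}^2+\|v/\rho\|_{L_2}^2\le NE(w)$. For $\theta\in(0,1)$ and $\ell=1+2\theta/d$, H\"older's inequality yields
\[
\int|v|^{2\ell}\rho^{-2(1-\theta)}\,dz\le NE(w)^\ell.
\]
The integral to be estimated equals $\int|v|^{2\ell}(\rho^{-\alpha\ell-\alpha}+\rho^{\alpha\ell-\alpha})\,dz$. As $\theta\to0$, the two exponents tend to $-2\alpha>-2$ and $0$. So both exceed $-2(1-\theta)$ for small $\theta$, and it remains to use $\rho\le1$.
\end{proof}

The last lemma of this section turns global estimates into local ones. It is a version of the iteration with increasing $\lambda$ found in \cite{Kr08}. The cylinders in it have an arbitrary common center.

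\begin{lemma}\label{loc}
Let $m\ge2$, $R_0\ge1$, and $K_1\ge1$. Suppose that for all $\lambda\ge K_1$,
\[
\|\cT_\lambda g\|_{L_m(d\mu_1)}\le K_1\|g\|_{L_m(d\mu_1)},\qquad g\in L_2(d\mu_1)\cap L_m(d\mu_1).
\]
Let $0<r<R\le1$ and $v,v/\rho,Dv\in L_2(Q_R^+,d\mu)$. If $\cL_\lambda v=\rho^\alpha(h+b\cdot Dv)$ in $Q_R^+$ with $\lambda\ge0$ and $|b|\le K_1$, then
\[
\big\|\rho^\alpha(|Dv|+|v|/\rho)\big\|_{L_m(Q_r^+,d\mu_1)}\le N(K_1,r,R)\big\|\rho^\alpha(|v|+|h|)\big\|_{L_m(Q_R^+,d\mu_1)}.
\]
The same holds for equations in $\bR^{d+1}$, with $\rho^{\pm\alpha}$ replaced by $1$ and $1/\rho$ by $0$.
\end{lemma}

\begin{proof}
Let $A<\infty$ be the norm on the right. Put $r_j=R-2^{-j}(R-r)$. Take $\eta_j\in C_0^\infty(Q_{r_{j+1}};[0,1])$ with $\eta_j=1$ on $Q_{r_j}$ and $|D\eta_j|^2+|\partial_t\eta_j|\le N4^j$. Let $\lambda_j=\lambda+\Gamma^24^j$ with $\Gamma\ge K_1$, and $\Lambda_j=\sqrt{\lambda_j}+\rho^{-1}$. Then $v_j=\eta_jv$ is the $L_2$-solution of \eqref{eq} with parameter $\lambda_j$ and data
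\[
F=v\,aD\eta_j,\qquad f=\Lambda_j^{-1}\big[\eta_jh+(\Gamma^24^j\eta_j+\partial_t\eta_j)v+(\eta_jb-a^TD\eta_j)\cdot Dv_{j+1}\big].
\]
Hence $W_j=\rho^\alpha(Dv_j,\Lambda_jv_j)$ satisfies $W_j=\Phi_j+S_jW_{j+1}$. Here $\|\Phi_j\|_{L_m(d\mu_1)}\le N\Gamma2^jA$, and the linear operator $S_j$, which comes from the last term of $f$, has norm at most $N/\Gamma$ in both $L_2(d\mu_1)$ and $L_m(d\mu_1)$. Fix $\Gamma$ with $N/\Gamma\le1/4$. Since $\|W_j\|_{L_2(d\mu_1)}=O(2^j)$, we have $W_0=\sum_{j\ge0}S_0\cdots S_{j-1}\Phi_j$ in $L_2(d\mu_1)$. This series converges in $L_m(d\mu_1)$, and its sum has norm at most $NA$. The proof in the whole space is identical.
\end{proof}

\section{Homogeneous equations}\label{s4}

\subsection{Interior estimates}

\begin{lemma}\label{int}
Let $z_0\in\Omega_\infty$, $r\le\rho(x_0)/2$, and let $u$ be a null solution in $Q_r(z_0)$. Then $u$ is continuous, and for some constant $\bar u$,
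\begin{align}
(r^{-1}+\sqrt\lambda)\sup_{Q_{r/2}}|u|+\Big(\fint_{Q_{r/2}}|Du|^2dz\Big)^{1/2}&\le Nr^{-1}\fint_{Q_r}|u|\,dz,\label{i1}\\
\sup_{Q_{r/2}}\big(r^{-1}|u-\bar u|+r\lambda|u|\big)&\le N\fint_{Q_r}(|Du|+\sqrt\lambda|u|)\,dz.\label{i2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$. Dividing by $\rho^\alpha$, we get
\begin{equation}\label{drift}
u_t-D_i(a_{ij}D_ju)=b\cdot Du-\lambda u,\qquad b=\alpha\rho^{-1}a^TD\rho,\quad|b|\le|\alpha|/\kappa.
\end{equation}
We use the De Giorgi--Nash--Moser theory \cite[Chapter VI]{Li}. It gives continuity. Since $|u|$ is a subsolution of the equation with $\lambda=0$, it also gives $\sup_{Q_{7/8}}|u|\le N\|u\|_{L_1(Q_1)}$ and $\sup_{Q_{3/4}}|u|\le N\|u\|_{L_2(Q_{4/5})}$. Combining these with Caccioppoli's inequality $\||Du|+\sqrt\lambda|u|\|_{L_2(Q_{4/5})}\le N\|u\|_{L_2(Q_{7/8})}$, we obtain \eqref{i1}, even with $Q_{3/4}$ on the left. Multiplying it by $\sqrt\lambda$ gives
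\[
\lambda\sup_{Q_{3/4}}|u|\le N\sqrt\lambda\|u\|_{L_1(Q_1)}.
\]
The parabolic Poincar\'e inequality provides $\bar u$ with $\|u-\bar u\|_{L_1(Q_{3/4})}\le N\||Du|+\lambda|u|\|_{L_1(Q_{3/4})}$. Now \eqref{i2} follows from the local boundedness estimate for $u-\bar u$, with $-\lambda u$ regarded as a bounded right-hand side.
\end{proof}

We need the following known result. Cases (1) and (2) of the definition of partial oscillation are in \cite{DK11a}, and case (3) is \cite[Theorem 2.2]{DK11b}.

\begin{theorem}[Dong and Kim]\label{DK}
For $m\in(1,\infty)$ there is $\delta_*=\delta_*(d,\kappa,m)>0$ with the following property. Let $\tilde a$ satisfy \eqref{ell} in $\bR^{d+1}$ and have partial oscillation at most $\delta_*$ on the family of all cylinders of radius at most $R\le1$. Then for $\lambda\ge\lambda_1(d,\kappa,m,R)$ and $F,f\in L_m(\bR^{d+1})$, the equation
\[
u_t+\lambda u-D_i(\tilde a_{ij}D_ju-F_i)=\sqrt\lambda f
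\]
has a unique solution with $u,Du\in L_m(\bR^{d+1})$, and
\[
\|Du\|_{L_m}+\sqrt\lambda\|u\|_{L_m}\le N(d,\kappa,m,R)\big(\|F\|_{L_m}+\|f\|_{L_m}\big).
\]
\end{theorem}

For data in $L_2\cap L_m$, this solution is the $L_2$-solution. Indeed, the matrices $\theta\tilde a+(1-\theta)I$, $\theta\in[0,1]$, satisfy the same hypotheses, so the method of continuity can be run in the intersection of the two solution spaces.

\begin{proposition}\label{propI}
For $m>2$ there is $\delta_0=\delta_0(d,\kappa,m)>0$ such that Assumption \ref{A2} implies $(\mathrm I_m)$, with $K_1=K_1(d,\kappa,\alpha,m,\ep_0)$.
\end{proposition}

\begin{proof}
By scaling let $r=1$, so that $\rho(x_0)\ge2$ and $R_0\ge1$. Fix $z_1\in Q_{1/4}(z_0)$ and put $r_1=\ep_0/4$. Assumption \ref{A2} at $z_1$ applies to all cylinders in $Q_{4r_1}(z_1)$. Take a standard cutoff $\zeta\in C_0^\infty(Q_{2r_1}(z_1);[0,1])$ equal to $1$ on $Q_{r_1}(z_1)$, and let $\tilde a=\zeta a+(1-\zeta)I$. On a cylinder $Q$ with center $z$ and radius at most $\delta_0r_1$, the oscillation of $\zeta$ is at most $N(d)\delta_0$. If $Q$ meets the support of $\zeta$, we compare $\tilde a$ with $\zeta(z)\bar a_Q+(1-\zeta(z))I$; otherwise $\tilde a=I$ on $Q$. So $\tilde a$ has partial oscillation at most $N(d,\kappa)\delta_0$ on these cylinders. Fix $\delta_0$ so that this is at most $\delta_*$.

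By Theorem \ref{DK}, the whole space version of Lemma \ref{loc} applies to $\tilde a$. Using it for $v=u-\bar u$ and equation \eqref{drift}, with $h=-\lambda u$, we get
\[
\|Du\|_{L_m(Q_{r_1/2}(z_1))}\le N\sup_{Q_{1/2}(z_0)}(|u-\bar u|+\lambda|u|).
\]
A covering of $Q_{1/4}(z_0)$ and \eqref{i2} finish the proof.
\end{proof}

\subsection{Pointwise estimates at the boundary}
In the normalized setting, let $u$ be a null solution in $Q_1$ and $\eta\in C_0^\infty(Q_1;[0,1])$. Testing the equation with $\eta^2u$ and applying Lemma \ref{hardy}, we obtain
\begin{equation}\label{cacc}
E(\eta u)\le N\int(\eta^2+|D\eta|^2+\eta|\eta_t|)u^2\,d\mu.
\end{equation}
Here and below, test functions are justified by Steklov averages and the density statement in Lemma \ref{hardy}. The next lemma is needed because $\mu(Q_1^+)$ may be infinite.

\begin{lemma}\label{L1}
In the normalized setting, if $u$ is a null solution in $Q_1$ and $r\in(0,1)$, then $\|u/\rho\|_{L_2(Q_r^+,d\mu)}\le N(r)\|u\|_{L_1(Q_1^+)}$.
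\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(Q_{(1+r)/2};[0,1])$ equal to $1$ on $Q_r$, and an integer $n$ with $2n-2+\alpha\ge2(d+2)$. By \eqref{cacc} for $\eta^n$ and Young's inequality,
\[
\int\eta^{2n}\rho^{-2}u^2d\mu\le N\int\eta^{2n-2}u^2d\mu\le\frac12\int\eta^{2n}\rho^{-2}u^2d\mu+N\int_{\{\eta>0\}}\rho^{2n-2}u^2d\mu.
\]
Applying \eqref{i1} in $Q_{(1-r)\rho(x)/4}(z)$ gives $|u(z)|\le N\rho(x)^{-d-2}\|u\|_{L_1(Q_1^+)}$ wherever $\eta(z)>0$. So the last integral is at most $N\|u\|_{L_1(Q_1^+)}^2$.
\end{proof}

The following proposition is the main step. It is essential that its constant $N$ does not depend on $\tau$.

\begin{proposition}\label{comp}
For $\tau\in(0,1)$ and $K_1\ge1$ there is $\delta_1=\delta_1(d,\alpha,\tau)>0$ with the following property. In the normalized setting, let $H=H(x)$ be locally Lipschitz in $B_1^+$, and let $V$ be a vector field with $\Div V\le0$ in $Q_1^+$. Suppose that
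\[
H\ge(\rho+\tau)^{1-\alpha},\qquad\rho^\alpha|DH|+|V|\le K_1,\qquad\int_{Q_1^+}|\rho^\alpha aDH-V|^2d\mu_1\le\delta_1.
\]
Then every null solution $u$ in $Q_1$ satisfies
\[
|u|\le NH\,\|u\|_{L_1(Q_1^+)}\quad\text{in }Q_{1/4}^+,\qquad N=N(K_1).
\]
\end{proposition}

\begin{proof}
Put $G=\rho^\alpha aDH-V$, so that $|G|\le N$. Let $k\in[0,1]$ and $w=(u-kH)_+$. We have $w\le|u|$, and $DH\in L_2(Q_1^+,d\mu)$ because $\mu_1(Q_1)<\infty$. Hence $w\eta^2$ is an admissible test function for $\eta\in C_0^\infty(Q_1;[0,1])$. Write
\[
\rho^\alpha aDu\cdot D(w\eta^2)=\rho^\alpha aDw\cdot D(w\eta^2)+kV\cdot D(w\eta^2)+kG\cdot D(w\eta^2).
\]
The approximation in Lemma \ref{hardy} preserves nonnegativity, and $V\in L_2(Q_1^+,d\mu_1)$. Therefore the term with $V$ has nonnegative integral over $Q_1^+\cap\{t<t_1\}$ for every $t_1$. Also $\lambda uw\ge0$. Since $H$ does not depend on $t$, the time derivative contributes $\frac12\eta^2\partial_t(w^2)$. By Young's inequality and Lemma \ref{hardy},
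\begin{equation}\label{cacc2}
E(\eta w)\le N\int(\eta^2+|D\eta|^2+|\eta_t|)w^2\,d\mu+Nk^2\int_{\{\eta w>0\}}|G|^2\,d\mu_1.
\end{equation}

By Lemma \ref{L1} and linearity, it suffices to find $\theta_0>0$, independent of $\tau$, such that $\int_{Q_{1/2}^+}u^2d\mu\le\theta_0$ implies $u\le H$ in $Q_{1/4}^+$. For $j\ge0$ let $r_j=1/4+2^{-j-2}$. Take $\eta_j\in C_0^\infty(Q_{r_j};[0,1])$ with $\eta_j=1$ on $Q_{r_{j+1}}$ and $|D\eta_j|^2+|\partial_t\eta_j|\le N4^j$. Set
\[
w_j=\big(u-(1-2^{-j})H\big)_+,\qquad E_j=E(\eta_jw_j),\qquad A_j=Q_{r_{j+1}}^+\cap\{w_{j+1}>0\}.
\]
By \eqref{cacc2}, $E_0\le N\theta_0$.

On $A_j$ we have $\eta_jw_j\ge2^{-j-1}H$, and we use this in two ways. From $H\ge\rho^{1-\alpha}$ we get
\begin{equation}\label{lev1}
\mu_1(A_j)\le4^{j+1}\int(\eta_jw_j)^2\rho^{2\alpha-2}d\mu_1=4^{j+1}\int(\eta_jw_j)^2\rho^{-2}d\mu\le4^{j+1}E_j.
\end{equation}
From $H\ge\tau^{1-\alpha}$ and Lemma \ref{emb} we get
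\begin{equation}\label{lev2}
\mu_1(A_j)\le N\big(4^j\tau^{2\alpha-2}E_j\big)^\ell.
\end{equation}
Let $\gamma=1-1/\ell\in(0,1)$. By H\"older's inequality, Lemma \ref{emb}, and \eqref{lev1},
\[
\int_{Q_{r_{j+1}}^+}w_{j+1}^2\,d\mu\le\int_{A_j}(\rho^\alpha\eta_jw_j)^2d\mu_1\le NE_j\,\mu_1(A_j)^\gamma\le N4^jE_j^{1+\gamma}.
\]
The integral of $|G|^2$ over $A_j$ is bounded both by $\delta_1$ and by $N\mu_1(A_j)$. Since $\ell(1-\gamma^2)=1+\gamma$, estimate \eqref{lev2} gives
\[
\int_{A_j}|G|^2d\mu_1\le N\delta_1^{\gamma^2}\mu_1(A_j)^{1-\gamma^2}\le N16^j\,\delta_1^{\gamma^2}\tau^{(2\alpha-2)(1+\gamma)}E_j^{1+\gamma}.
\]
Choose $\delta_1$ so that $\delta_1^{\gamma^2}\tau^{(2\alpha-2)(1+\gamma)}=1$. Then \eqref{cacc2} yields
\[
E_{j+1}\le N16^jE_j^{1+\gamma}
\]
with $N$ independent of $\tau$. If $\theta_0$ is so small that $NE_0^\gamma\le16^{-1/\gamma}$, then $E_j\le16^{-j/\gamma}E_0$ by induction. Hence $E_j\to0$, and $u\le H$ in $Q_{1/4}^+$.
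\end{proof}

\begin{proposition}\label{propD}
For $\ep\in(0,1-\alpha)$ there are $\delta_0>0$ and $K_1$, depending only on $d,\kappa,\alpha,\beta,K_0,\ep$, such that Assumption \ref{A3} implies $(\mathrm D_\ep)$ with constant $K_1$.
\end{proposition}

\begin{proof}
Let $\tau\in(0,1/4]$ and $\sigma=\sqrt{\delta_0}\le\tau$. In the normalized setting, take $\phi,c,V$ from Assumption \ref{A3} for $Q_1$, and define
\[
H(x)=\tau^{1-\alpha}+\int_\sigma^{\max\{\phi(x),\sigma\}}c(s)s^{-\alpha}\,ds.
\]
Since $|\phi-\rho|\le\sigma^2$ and $\sigma\le\tau$, the function $H$ is comparable to $(\rho+\tau)^{1-\alpha}$ in $B_1^+$, with constants depending only on $\kappa$ and $\alpha$. Almost everywhere,
\[
\rho^\alpha DH=(\rho/\phi)^\alpha c(\phi)D\phi\,\chi_{\{\phi>\sigma\}}.
\]
On $B_1^+\cap\{\phi>\sigma\}$ we have $|\rho/\phi-1|\le\sigma$. Thus $\rho^\alpha DH$ and $G=\rho^\alpha aDH-V$ are bounded by $N$, and $|G|\le N\sigma+|c(\phi)aD\phi-V|$ where $\phi>\sigma$. The rest of $B_1^+$ lies in $\{\rho\le2\sigma\}$, so its measure is at most $N\sigma^\beta$ by Assumption \ref{A1}. It follows that $\int_{Q_1^+}|G|\,dz\le N\sigma^\beta$. By H\"older's inequality,
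\[
\int_{Q_1^+}|G|^2d\mu_1\le N\Big(\int_{Q_1^+}|G|\,dz\Big)^{1-\alpha_+/\beta}\Big(\int_{Q_1^+}\rho^{-\beta}dz\Big)^{\alpha_+/\beta}\le N\sigma^{\beta-\alpha_+}.
\]
So if $\delta_0$ is small depending on $\tau$, Proposition \ref{comp} applies to a fixed multiple of $(H,V)$. After rescaling, we obtain
\[
\sup_{Q_{\tau r}^+(z_0)}|u|\le N_1\tau^{1-\alpha}|Q_r|^{-1}\|u\|_{L_1(Q_r^+(z_0))}
\]
for all $z_0\in\bR\times\partial\Omega$, $r\le R_0$, and null solutions in $Q_r(z_0)$, where $N_1$ does not depend on $\tau$. Fix $\tau$ with $N_1\tau^\ep\le1$, and then fix $\delta_0$. Iteration gives
\begin{equation}\label{iter}
\sup_{Q_{\tau^jr}^+(z_0)}|u|\le\tau^{j(1-\alpha-\ep)}|Q_r|^{-1}\|u\|_{L_1(Q_r^+(z_0))},\qquad j\ge1.
\end{equation}

Now let $z=(t,x)\in Q_{r/4}^+(z_0)$, let $\hat x$ be a nearest boundary point to $x$, and put $\hat z=(t,\hat x)$. Then $Q_{r/2}(\hat z)\subset Q_r(z_0)$. If $\rho(x)<\tau r/2$, the inequality in $(\mathrm D_\ep)$ follows from \eqref{iter} for $Q_{r/2}(\hat z)$, with the largest $j$ such that $\rho(x)<\tau^jr/2$. Otherwise it follows from \eqref{i1} in $Q_{\tau r/4}(z)$.
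\end{proof}

\subsection{A reverse H\"older inequality}

\begin{proposition}\label{RH}
Suppose that $(\mathrm I_m)$ and $(\mathrm D_\ep)$ hold with constant $K_1$, and that $\alpha+m\ep\le\beta$. Let $z_0\in\bR^{d+1}$, $50r\le R_0$, and let $u$ be a null solution in $Q_{50r}(z_0)$. Then $U=\rho^\alpha(|Du|+\Lambda|u|)\chi_{\Omega_\infty}$ satisfies
\[
\Big(\fint_{Q_r(z_0)}U^m\,d\mu_1\Big)^{1/m}\le N(m,K_1)\fint_{Q_{50r}(z_0)}U\,d\mu_1.
\]
\end{proposition}

\begin{proof}
Let $r=1$, and let $A$ be the average on the right.

\noindent{\bf Case I}: $\rho(x_0)\ge8$. If $x_0\notin\Omega$, then $U=0$ in $Q_1$. Otherwise $\rho$ and $\Lambda$ are comparable to constants in $Q_4$. The assertion then follows from $(\mathrm I_m)$ and \eqref{i1} in $Q_4$, and from the doubling property.

\noindent{\bf Case II}: $\rho(x_0)<8$. By Lemma \ref{meas}, $\mu_1(Q_1)$ and $\mu_1(Q_{50})$ are comparable to $1$. Let $\hat z=(t_0,\hat x)$, where $\hat x$ is a nearest boundary point to $x_0$. Then $Q_2(z_0)\subset Q_{10}(\hat z)$ and $Q_{40}(\hat z)\subset Q_{50}(z_0)$. Since $U\,d\mu_1\ge\rho^{-1}|u|\,dz$, property $(\mathrm D_\ep)$ gives
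\[
|u|\le NA\rho^{1-\alpha-\ep}\quad\text{in }Q_2^+(z_0).
\]
For $z\in Q_1^+(z_0)$ put $r_z=\rho(x)/9$, so that $Q_{r_z}(z)\subset Q_2^+(z_0)$. Applying \eqref{i1} in $Q_{r_z}(z)$ and then $(\mathrm I_m)$ in $Q_{r_z/2}(z)$, we find
\[
\int_{Q_{r_z/8}(z)}U^m\,d\mu_1\le NA^m\int_{Q_{r_z/8}(z)}\rho^{-m\ep}\,d\mu_1.
\]
By the Vitali lemma, $Q_1^+(z_0)$ is covered by countably many cylinders $Q_{r_z/8}(z)$ for which the cylinders $Q_{r_z/40}(z)$ are disjoint. Intersecting members of this cover have comparable radii, so the overlap is bounded. Summing and using Lemma \ref{meas} with $\gamma=\alpha+m\ep$, we get $\int_{Q_1}U^md\mu_1\le NA^m$.
\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{A bilinear estimate}
Let $L=50\sqrt d$. For a box $P$ of size $r$, let $P^*$ be the concentric box of size $Lr$. Up to a null set, $P$ splits into $2^{d+2}$ boxes of size $r/2$. Repeating this produces the dyadic descendants of $P$. If $P_1$ is one of them, then $P_1^*\subset P^*$.

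\begin{lemma}\label{bil}
Let $s\in(1,2)$, $m>s'$, and $\alpha+m\ep\le\beta$. Suppose that $a$ and $a^*$ satisfy $(\mathrm I_m)$ and $(\mathrm D_\ep)$ with constant $K_1$. Let $\lambda\ge R_0^{-2}$, and let $P$ be a box of size at most $R_0/(6L^2)$. Then for all bounded $g$ and $h$,
\[
\int_P|\cT_\lambda(g\chi_{P^*})|\,|h|\,d\mu_1\le N(s,m,K_1)\int_P\cM_sg\,\cM_sh\,d\mu_1.
\]
\end{lemma}

\begin{proof}
Write $\cT=\cT_\lambda$ and $g_P=g\chi_{P^*}$. Let $\sigma\in(1,2]$ and $R\le R_0/(6L)$. We claim that if
\begin{equation}\label{hyp}
\langle\cT g_P\rangle_{\sigma,P^*}\le N\langle g\rangle_{\sigma,P^*}
\end{equation}
for all boxes $P$ of size at most $R$, then for the same boxes
\begin{equation}\label{con}
\int_P|\cT g_P|\,|h|\,d\mu_1\le N\int_P\cM_\sigma g\,\cM_{m'}h\,d\mu_1.
\end{equation}

Put $A=\langle g\rangle_{\sigma,P^*}$ and $\Phi=(|\cT g_P|+|g|)\chi_{P^*}$. Let $P_i$ be the maximal dyadic descendants of $P$ with $\langle\Phi\rangle_{\sigma,P_i^*}>\Gamma A$. By \eqref{hyp} and the weak type of $\cM_1$, we can fix $\Gamma$ so large that $P$ is not selected and $\sum_i\mu_1(P_i)\le\mu_1(P)/2$. By Lebesgue's differentiation theorem, $\Phi\le\Gamma A$ a.e.\ on $E_P=P\setminus\bigcup_iP_i$. By maximality and doubling, $\langle\Phi\rangle_{\sigma,P_i^*}\le NA$.

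The function $g_P-g_{P_i}$ vanishes in $P_i^*$. So Proposition \ref{RH}, and \eqref{hyp} for $P_i$, give
\[
\langle\cT(g_P-g_{P_i})\rangle_{m,P_i}\le N\langle\cT g_P\rangle_{1,P_i^*}+N\langle\cT g_{P_i}\rangle_{1,P_i^*}\le NA.
\]
Thus $\langle\cT g_P-\sum_i\chi_{P_i}\cT g_{P_i}\rangle_{m,P}\le NA$. By H\"older's inequality and $\mu_1(P)\le2\mu_1(E_P)$,
\[
\int_P|\cT g_P||h|\,d\mu_1\le N\int_{E_P}\cM_\sigma g\,\cM_{m'}h\,d\mu_1+\sum_i\int_{P_i}|\cT g_{P_i}||h|\,d\mu_1.
\]
Repeat this in each $P_i$, and so on. The sets $E_{P}$ obtained in this way are disjoint. By \eqref{hyp}, the remainder after $n$ steps is at most $N2^{-n}\mu_1(P)\|g\|_{L_\infty}\|h\|_{L_\infty}$. This proves \eqref{con}.

By Lemma \ref{L2}, \eqref{hyp} holds with $\sigma=2$ and $R=R_0/(6L)$, also for $\cT^*$. Let $g$ and $h$ be supported in a box $P$ of at most this size. Since $s'>2$ and $s>m'$, estimate \eqref{con} for $\cT^*$ gives
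\[
\Big|\int\cT g\cdot h\,d\mu_1\Big|\le\int_P|g|\,|\cT^*h|\,d\mu_1\le N\|g\|_{L_s(d\mu_1)}\|h\|_{L_{s'}(d\mu_1)}.
\]
Used with $P^*$ in place of $P$, this is \eqref{hyp} with $\sigma=s$ and $R=R_0/(6L^2)$. A second application of the claim proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{solv}
Given $p,q,K$, take $s$ from Lemma \ref{max}, and put $m=2s'$ and $\ep=(\beta-\alpha)/m$. If $a$ and $a^*$ satisfy $(\mathrm I_m)$ and $(\mathrm D_\ep)$ with constant $K_1$, then the conclusion of Theorem \ref{main} holds, with $\lambda_0$ and $N$ depending only on $d,\kappa,\alpha,\beta,K_0,p,q,K,K_1$.
\end{proposition}

\begin{proof}
\emph{Existence and the estimate.} After extending the data by zero, we may assume $T=\infty$. Let $R=R_0/(6L^2)$ and $\lambda\ge R^{-2}$. Tile $\bR^{d+1}$ by boxes $\tilde P_k$ of size $R/2$, and let $P_k$ be the concentric boxes of size $R$. Take $\zeta_k\in C_0^\infty(P_k;[0,1])$ with $\zeta_k=1$ on $\tilde P_k$ and $|D\zeta_k|^2+|\partial_t\zeta_k|\le NR^{-2}$.

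First let $g=\rho^\alpha(F,f)$ be bounded with bounded support. Let $u_k$ be the $L_2$-solution with data $(F,f)\chi_{\tilde P_k}$, and define the finite sums
\[
Sg=\sum_k\zeta_ku_k,\qquad W=\sum_k\chi_{P_k}|\cT_\lambda(g\chi_{\tilde P_k})|.
\]
The boxes $P_k$ have bounded overlap. So for bounded $h$, Lemmas \ref{bil} and \ref{max} give
\[
\int W|h|\,d\mu_1\le N\int\cM_sg\,\cM_sh\,d\mu_1\le N\|g\|_Y\|h\|_{Y'}.
\]
Hence $\|W\|_Y\le N\|g\|_Y$. Since $\Lambda\ge R^{-1}$, we have $\rho^\alpha(|DSg|+\Lambda|Sg|)\le NW$. The function $Sg$ solves \eqref{eq} with data $(F+\tilde F,f+\tilde f)$, where
\[
\tilde F=\sum_ku_k\,aD\zeta_k,\qquad\tilde f=\Lambda^{-1}\sum_k\big(u_k\partial_t\zeta_k-aDu_k\cdot D\zeta_k\big).
\]
The error $Zg=\rho^\alpha(\tilde F,\tilde f)$ satisfies $|Zg|\le N(\sqrt\lambda R)^{-1}W$.

By density, $S$ and $Z$ extend to bounded linear maps on the space of all $g\in Y^{d+1}$ vanishing outside $\Omega_\infty$, and $Sg$ is a solution in $X$ with data $\rho^{-\alpha}(g+Zg)$. Choose $\lambda_0$ so large that $\|Z\|\le1/2$ for $\lambda\ge\lambda_0R_0^{-2}$. Then $u=S(I+Z)^{-1}g$ solves \eqref{eq} and satisfies \eqref{est}. By Lemma \ref{L2}, if $g$ vanishes for $t<t_0$, then so do $Sg$, $Zg$, and hence $u$.

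\emph{Uniqueness.} Let $u$ be a solution in $X$ on $\Omega_T$ with zero data, and let $\varphi\in C_0^\infty(\Omega_T)$. Increase $\lambda_0$ if necessary, apply the existence part to $a^*$ and $X'$, and reverse time. We obtain $v$ with $v,v/\rho,Dv\in X'$, vanishing for $t>T'$ with some finite $T'<T$, such that
\[
\rho^\alpha(-v_t+\lambda v)-D_i(\rho^\alpha a_{ji}D_jv)=\rho^\alpha\Lambda\varphi\quad\text{in }\Omega_\infty.
\]
Let $\zeta$ be compactly supported in $\Omega_\infty$, Lipschitz in $x$, and smooth in $t$. Extend $u$ by zero to $t\ge T$, and denote by a superscript $\theta$ the mollification in $t$ with an even kernel of width $\theta$. Test the equation for $u$ with $(\zeta v^\theta)^\theta$ and the equation for $v$ with $(\zeta u^\theta)^\theta$. This is justified by mollification in $x$, since mollifications of compactly supported functions converge in $X$ and $X'$ by Lemma \ref{max}. Subtracting and letting $\theta\to0$, we get
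\[
\int\Lambda\varphi u\zeta\,d\mu=\int\big(uv\zeta_t+(u\,a^TDv-v\,aDu)\cdot D\zeta\big)\,d\mu.
\]
By duality, $|uv|+(1+\rho^{-1})(|u||Dv|+|v||Du|)$ is $\mu$-integrable. Take for $\zeta$ the cutoffs in \eqref{cut}, multiplied by standard cutoffs in $t$ at scale $k$. By dominated convergence, $\int\Lambda\varphi u\,d\mu=0$. Since $\varphi$ is arbitrary, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The numbers $m$ and $\ep$ in Proposition \ref{solv} depend only on $d,\alpha,\beta,K_0,p,q,K$. Choose $\delta_0$ according to Propositions \ref{propI} and \ref{propD}; it does not depend on $\ep_0$. These propositions apply to both $a$ and $a^*$, so Proposition \ref{solv} gives the theorem.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{s53}
The geometric point is that flatness from one side forces $\rho$ to be almost concave.

\begin{lemma}\label{geom}
Suppose that for all $x_0\in\partial\Omega$ and $r\le R_0$, \eqref{ext} holds with some unit vector.

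\noindent\textup{\bf(i)} For $x_0\in\partial\Omega$ and $r\le R_0/4$, there is a concave function $\phi$ on $\bR^d$ with $|D\phi|=1$ a.e.\ and $\rho-4\delta_0r\le\phi\le\rho$ in $\overline\Omega\cap B_r(x_0)$.

\noindent\textup{\bf(ii)} For $\beta\in(\alpha_+,1)$ there are $\tau,K_0>0$, depending only on $d$ and $\beta$, such that Assumption \ref{A1} $(\beta,K_0,R_0/8)$ holds whenever $\delta_0\le\tau$.
\end{lemma}

\begin{proof}
(i) For $y\in\partial\Omega\cap B_{2r}(x_0)$, let $e_y$ be the vector in \eqref{ext} for the ball $B_{4r}(y)$. Define
\[
\phi(x)=\inf_y\,(x-y)\cdot e_y.
\]
This function is concave. The infimum is attained in the closure of this family of affine functions, all of which have unit gradient. Hence $|D\phi|=1$ wherever $\phi$ is differentiable. Let $x\in B_r^+(x_0)$. Taking for $y$ a nearest boundary point gives $\phi(x)\le\rho(x)$. For every admissible $y$ we have $B_{\rho(x)}(x)\subset B_{4r}^+(y)$, and so $(x-y)\cdot e_y-\rho(x)\ge-4\delta_0r$. Both inequalities extend to $\overline\Omega\cap B_r(x_0)$ by continuity.

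(ii) Let $\delta_0\le\tau\le1/2$. The first inequality of Assumption \ref{A1} is immediate from \eqref{ext}. Take $r\le R_0/4$ and $\phi$ as in (i). Almost every level set of $\phi$ is empty or bounds a convex set, so its area in $B_{2r}(x_0)$ is at most $N(d)r^{d-1}$. By the coarea formula,
\[
|B_{2r}(x_0)\cap\{|\phi|\le5\tau r\}|\le N(d)\tau r^d.
\]
Let $\{x_i\}$ be a maximal $\tau r$-separated subset of $\partial\Omega\cap B_r(x_0)$. The balls $B_{\tau r/2}(x_i)$ are disjoint and lie in the set just estimated. Thus $\partial\Omega\cap B_r(x_0)$ is covered by at most $N_2\tau^{1-d}$ balls of radius $\tau r$ centered on $\partial\Omega$, where $N_2=N_2(d)$. By iteration, it is covered by at most $(N_2\tau^{1-d})^j$ balls of radius $\tau^jr$. Therefore
\[
|B_{r/2}(x_0)\cap\{\rho\le\tau^jr\}|\le N(d)(N_2\tau)^jr^d,\qquad j\ge0.
\]
Fix $\tau$ with $N_2\tau^{1-\beta}\le1/2$. Summing over $j$ gives $\int_{B_{r/2}(x_0)}\rho^{-\beta}dx\le N(d,\beta)r^{d-\beta}$.
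\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases \eqref{ext} holds. So for small $\delta_0$, Lemma \ref{geom} gives Assumption \ref{A1} with $\beta=(1+\alpha_+)/2$, $K_0=K_0(d,\alpha)$, and $R_0/8$ in place of $R_0$. It remains to verify Assumptions \ref{A2} and \ref{A3}, with $N(d)\delta_0$ and $R_0/8$ in place of $\delta_0$ and $R_0$.

In case (i), Assumption \ref{A2} holds with $\ep_0=1/2$ and alternative (2). For Assumption \ref{A3}, take $\phi$ from Lemma \ref{geom}, $c=1$, $V=\bar a(t)D\phi$, and $V^*=\bar a^T(t)D\phi$. Since $\phi$ is concave,
\[
\Div V=\Div V^*=\bar a_{ij}(t)D_{ij}\phi\le0.
\]

In case (ii), given $z_0$ and $r\le R_0/8$, use the hypothesis at radius $3r$ and put $\phi=y$. Let $x\in B_r^+(x_0)$. Its nearest boundary points lie in $\{|y|\le3\delta_0r\}$, and its projection onto $\{y=-3\delta_0r\}$ lies outside $\Omega$. Hence $|\phi(x)-\rho(x)|\le3\delta_0r$. Let $c=1$ if $\bar ae\cdot e$ depends only on $t$, and $c=1/(\bar ae\cdot e)$ otherwise. The fields $V=c(y)\bar ae$ and $V^*=c(y)\bar a^Te$ depend only on $(t,y)$, and their components along $e$ do not depend on $y$. So they are divergence free, and Assumption \ref{A3} holds.
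\end{proof}

\subsection{Proofs of Theorems \ref{char} and \ref{elliptic}}

\begin{proof}[Proof of Theorem \ref{char}]
Proposition \ref{solv} shows that (c) implies (a).

Assume (a). To obtain (b), we must show that for $p\ne2$ the solutions with exponents $p$ and $2$ coincide. Let $p_1=\min\{p,2\}$, $p_2=\max\{p,2\}$, and
\[
\omega=(1+|t|)^{-\theta}(1+|x|)^{-k},\qquad1-p_1/p_2<\theta<1.
\]
This weight satisfies $[\omega]_{p_1,p_1}\le K$ for some $K$. By Lemma \ref{meas}, $\mu_1$ has polynomial growth. So for large $k$, H\"older's inequality shows that $L_{p_1}(\omega\,d\mu_1)$ contains both $L_{p_1}(d\mu_1)$ and $L_{p_2}(d\mu_1)$. The two solutions therefore coincide, by uniqueness for the weight $\omega$.

Assume (b). By duality, for every $m\ge2$ both $\cT_\lambda$ and $\cT_\lambda^*$ are bounded on $L_m(d\mu_1)$, uniformly for $\lambda\ge\lambda_0(m)R_0^{-2}$. So Lemma \ref{loc} applies to $a$ and to $a^*$, with uniform constants, after any radius $r\le R_0$ has been rescaled to $1$. It suffices to treat $a$.

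To prove $(\mathrm I_m)$, apply Lemma \ref{loc} with radii $1/4$ and $1/2$ to $v=u-\bar u$, which satisfies $\cL_0v=-\rho^\alpha\lambda u$. The weights cancel because $\rho$ is comparable to a constant in $Q_1$. Then use \eqref{i2}.

To prove $(\mathrm D_\ep)$, work in the normalized setting. Let $u$ be a null solution in $Q_1$ with $\|u\|_{L_1(Q_1^+)}=1$. Put $w=\rho^{\alpha-1}|u|$, $n=d+2-\alpha$, and $m_j=2(1+1/n)^j$. We claim that
\begin{equation}\label{boot}
\|w\|_{L_{m_j}(Q_r^+,d\mu_1)}\le N(j,r)\quad\text{for all }r<1.
\end{equation}
For $j=0$ this is Lemma \ref{L1}. Suppose it holds for $j$. A cylinder centered at $z\in Q_1^+$ whose radius is a small fixed multiple of $\rho(x)$ has $\mu_1$-measure comparable to $\rho(x)^n$. Hence \eqref{i1} gives
\begin{equation}\label{point}
w\le N(j,r)\rho^{-n/m_j}\quad\text{in }Q_r^+\text{ for all }r<1.
\end{equation}
Consequently
\[
|\rho^\alpha u|^{m_{j+1}}=\rho^{m_{j+1}}w^{m_j/n}w^{m_j}\le N\rho^{m_{j+1}-1}w^{m_j}\le Nw^{m_j}\quad\text{in }Q_r^+.
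\]
Lemma \ref{loc} with exponent $m_{j+1}$ now gives \eqref{boot} for $j+1$. Finally, \eqref{point} with $n/m_j\le\ep$ gives $(\mathrm D_\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $\tilde\Lambda=\sqrt{\lambda/2}+\rho^{-1}$. A function $u(x)$ solves the elliptic problem if and only if $e^{\lambda t/2}u(x)$ solves \eqref{eq} in $\Omega_0$ with parameter $\lambda/2$ and data $e^{\lambda t/2}(F,\Lambda f/\tilde\Lambda)$. This gives uniqueness and the estimate. Conversely, let $v$ solve this parabolic problem. By uniqueness, $v(t-\theta,x)=e^{-\lambda\theta/2}v(t,x)$ for every $\theta>0$. Thus $e^{-\lambda t/2}v$ is independent of $t$, and it solves the elliptic problem.
\end{proof}

\appendix
\section{Proofs of Remarks \ref{rDP} and \ref{rsector}}\label{app}

\begin{proof}[Proof of Remark \ref{rDP}]
In \cite[Assumption 2.1]{DP} it is required that on every backward cylinder of radius at most $R_0$ centered in $\bR\times\overline{\bR^d_+}$, the $\mu_1$-average of $|a-\bar a(x_d)|$ over its part in $\{x_d>0\}$ is at most $\delta$. Here $\bar a$ is an average of $a$ in $(t,x')$, so it satisfies \eqref{ell}. Each of our cylinders lies in a backward cylinder of twice the radius. This gives Assumption \ref{A2} $(N\delta,1/8,R_0/2)$ with alternative (1). At the boundary, after scaling to $r=1$, we split at $x_d=\theta$ and obtain
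\[
\int_{Q_1^+}|a-\bar a|\,dz\le N\theta+N\theta^{-\alpha_-}\delta,\qquad\theta\in(0,1).
\]
So the hypothesis of Corollary \ref{cor} (ii) holds with $e=e_d$, $\delta_0=N\delta^{1/(1+\alpha_-)}$, and $R_0/2$ in place of $R_0$.

A weight in the class $A_p(\bR^d_+,\mu_1)$ of \cite{DP} becomes admissible here after even reflection. A right-hand side $\sqrt\lambda f$ can be written as $\Lambda\tilde f$ with $|\tilde f|\le|f|$. Finally, the solution space of \cite{DP} consists of all $u\in L_q((-\infty,T),\omega_0;\sW)$ such that $u_t=D_iG_i+G_0/x_d+g$ with $G_0,\dots,G_d,g\in X$. By Lemma \ref{hardy}, the first condition means $u,u/\rho,Du\in X$. The second follows on dividing the equation by $x_d^\alpha$. So the two notions of solution agree.
\end{proof}

\begin{proof}[Proof of Remark \ref{rsector}]
For $\Theta\le\pi$, apply Corollary \ref{cor} (i). Let $\Theta>\pi$. In polar coordinates, $\rho=|x|\varrho(\theta)$ in $\Omega$, where $\varrho(\theta)=\sin\min\{\theta,\Theta-\theta,\pi/2\}$. Consider the quotient
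\[
\int_0^\Theta|\psi'|^2\varrho^\alpha\,d\theta\Big/\int_0^\Theta\psi^2\varrho^\alpha\,d\theta
\]
on the completion of $C_0^\infty(0,\Theta)$ in the norm given by the numerator. The one-dimensional Hardy inequality bounds $\int\psi^2\varrho^{\alpha-2}d\theta$ by a multiple of the numerator. Hence this space embeds compactly in $L_2(\varrho^\alpha d\theta)$, and the quotient has a minimum $\nu_1>0$, attained at some $\psi$.

Since $\int_0^\pi\sin^{2-\alpha}\theta\,d\theta=(1-\alpha)\int_0^\pi\sin^{-\alpha}\theta\cos^2\theta\,d\theta$, the quotient of $\varrho^{1-\alpha}$ equals $1-\alpha$ when $\Theta=\pi$. For $\Theta>\pi$ the numerator is unchanged, while the denominator increases by $\Theta-\pi$. So $\nu_1<1-\alpha$, and the positive root of $\nu(\nu+\alpha)=\nu_1$ satisfies $\alpha_-<\nu<1-\alpha$. The function $u=|x|^\nu\psi(\theta)$ solves $\Div(\rho^\alpha Du)=0$. It is a null solution because $2\nu+\alpha>0$. It violates $(\mathrm D_\ep)$ for $\ep<1-\alpha-\nu$.
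\end{proof}

\end{document}
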